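\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{{\bar{\mathbb F}}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\QZ}{\Q_p/\ZZ_p}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The $p$-adic integral Tate conjecture for ordinary abelian threefolds}
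\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the cycle map
$$\cl: CH^2(A)\otimes \ZZ_p \longrightarrow H^4(A,\ZZ_p(2))$$
is bijective when $A$ is an ordinary abelian threefold over a finite field of odd
characteristic $p$, with a polarization of degree prime to $p$. The target is
logarithmic Hodge--Witt cohomology over the finite field itself, torsion included.
It follows that $H^3_{\nr}(A,\QZ(2))=0$, which answers the $p$-primary part of a
question of Colliot-Th\'el\`ene and Kahn \cite{ctk} for these threefolds. Over
$\Fb_p$ the vanishing holds for every ordinary abelian threefold. This is an
unconditional counterpart, at the characteristic, of Schoen's results
\cite{sch95,sch99} on the $\ell$-adic Abel--Jacobi map.
\end{abstract}

\section{Introduction}

This paper concerns the following question of Colliot-Th\'el\`ene and Kahn
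\cite[Question 5.4]{ctk}: if $W$ is a smooth projective threefold over a finite field
$\F$ of characteristic $p$, is
$$H^3_{\nr}(W,\Q/\ZZ(2))=0\,?$$
The group has a component for every prime $\ell$, and the one for $\ell=p$ is defined
by means of logarithmic Hodge--Witt sheaves. Each component controls the torsion in the
cokernel of the cycle map $CH^2(W)\otimes\ZZ_\ell\to H^4(W,\ZZ_\ell(2))$
\cite[Th\'eor\`eme 2.2]{ctk}. The surjectivity of that map is the strong form of the
integral Tate conjecture for $1$-cycles.

We settle both questions at the prime $\ell=p$ when $p$ is odd and $W=A$ is an ordinary
abelian threefold with a polarization of degree prime to $p$. Examples are the Jacobian
of any ordinary curve of genus $3$ and any product of three ordinary elliptic curves.
The precise statement is Theorem \ref{main}. Let $\alpha_1,\alpha_2,\alpha_3$ be the
Frobenius eigenvalues of $A$ which are $p$-adic units. The torsion subgroup of
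$H^4(A,\ZZ_p(2))$ is the group of Frobenius coinvariants of $H^3(\bar A,\ZZ_p(2))$, a
lattice with the nine eigenvalues $\alpha_j\alpha_k/\alpha_i$, $j<k$. So there are
three kinds of classes to account for.

\begin{itemize}

\item The free part of $H^4(A,\ZZ_p(2))$. It is obtained from Tate's theorem on
divisors by the Fourier transform.

\item The torsion attached to the six eigenvalues with $i\in\{j,k\}$. Over $\Fb$ it
comes from products of a divisor with an algebraically trivial divisor.

\item The torsion attached to the three eigenvalues with $i,j,k$ distinct. In general
these are not algebraic integers, and one needs cycles which are not algebraically
equivalent to zero. Constructing them is the main task.

\end{itemize}

Earlier work deals mostly with primes $\ell\neq p$. Vanishing was proved by Parimala and
Suresh \cite{ps} for conic bundles over surfaces, and by Tian \cite{tian} for fibrations
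in rational surfaces. Schoen \cite{sch95} studied cycles on the cube of the Fermat cubic,
and Scavia and Suzuki \cite{ss} recently proved vanishing and surjectivity for that
threefold when $\ell\neq p$, assuming $\ell>3$ in the ordinary case. As they explain,
products of three elliptic curves had been regarded as candidates for a negative answer.

If one assumes the Tate conjecture, more is known. Schoen \cite{sch99} showed that the
$\ell$-adic Abel--Jacobi map of a threefold over $\Fb$ is then surjective for almost all
$\ell$, when $p>2$. Gordon and Joshi \cite{gj} obtained conditional non-vanishing results
for Griffiths groups of ordinary abelian threefolds, and \cite{ss} contains conditional
results over $\F$ itself. None of these covers $\ell=p$. The $p$-adic Abel--Jacobi map
was constructed by Gros and Suwa \cite{gs1}, who proved its injectivity on torsion cycles
of codimension $2$. I know of no earlier result on its surjectivity which reaches the
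classes of the third kind when their eigenvalues are not integral.

Section 2 reduces the problem to showing that certain classes in $H^3(A,\mu_p)$ are
detected by curves. In Section 3 we attach a one-parameter family of K3 surfaces to the
Prym variety of a bielliptic curve of genus $4$, and look for curves on the members whose
Picard number jumps. Whether such curves detect a given class is a question about
monodromy. We answer it by a computation on a single Prym variety, which is glued from an
elliptic curve and an abelian surface. The answer persists on an open subset of the
moduli space, and every $A$ can be moved into that subset by an isogeny of degree prime
to $p$. Section 4 contains two applications.

Several ideas are borrowed. Producing Tate classes on the members of a pencil from
orthogonal monodromy and Chebotarev's theorem is Schoen's method \cite{sch98,sch99}. An
$\ell$-adic version of the cocycle formula \eqref{cocycle} is central in \cite{ss}. The
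use of isogenies to move cycles on abelian threefolds goes back to Nori \cite{nori}, and
the Fourier transform was applied to integral curve classes by Grabowski \cite{grab}. Our
K3 surfaces are the six-line double planes of \cite{msy}, and the threefold they sweep
out is a bielliptic analogue of the double octic attached to a hyperelliptic curve in
\cite{gssz}.

\section{Preliminaries}

Throughout, $p$ is odd and $\F$ is a finite field of characteristic $p$. We write
$G=\mathrm{Gal}(\Fb/\F)$, $\Fr\in G$ for the arithmetic Frobenius, and
$\bar W=W\times_\F\Fb$. The $p$-primary torsion of a group $M$ is $M\{p\}$.

\subsection{Logarithmic Hodge--Witt cohomology}

For $W$ smooth and projective over $\F$ or $\Fb$, put
$$H^j(W,\ZZ/p^n(i))=H^{j-i}_{\text{\'et}}(W,W_n\Omega^i_{\log}).$$
The groups with coefficients $\ZZ_p(i)$ and $\QZ(i)$ are the inverse and direct limits.
We use the cycle classes and Gysin maps of Gros \cite{gros}. The group
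$H^3_{\nr}(W,\QZ(2))$ consists of the global sections of the Zariski sheaf associated to
$H^3(-,\QZ(2))$. Put $NH^3(W)=H^1_{\mathrm{Zar}}(W,\K_2\otimes\QZ)$. The Gersten
resolution gives exact sequences \cite{gs1,gs2}
\begin{multline}\label{bo}
0\to NH^3(W)\to H^3(W,\QZ(2))\to H^3_{\nr}(W,\QZ(2))\\
\to CH^2(W)\otimes\QZ\xrightarrow{\ \cl\ } H^4(W,\QZ(2)),
\end{multline}
\begin{equation}\label{bl}
0\to H^1(W,\K_2)\otimes\QZ\to NH^3(W)\to CH^2(W)\{p\}\to 0 .
\end{equation}

For $i=1$ we recover the flat cohomology of $\mu_{p^n}$. On any scheme, this is the
\'etale hypercohomology of the complex $\Gm\xrightarrow{p^n}\Gm$. So for a finite
locally free morphism $\rho$ the norm defines a map $\rho_*$ on $H^*(-,\mu_p)$, which
commutes with base change.

\subsection{The pairing with curves}

If $C$ is a smooth projective connected curve with finite field of constants $\F_C$, then
$H^3(C,\mu_p)=H^1(\F_C,\ZZ/p)$. Evaluation at Frobenius gives an isomorphism
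$\tr_C:H^3(C,\mu_p)\to\ZZ/p$. For a finite map of such curves, pull-back multiplies the
trace by the degree and the norm preserves it.

Let $W$ be smooth and projective over $\F$. For $\xi\in H^3(W,\mu_p)$ and a $1$-cycle
$z=\sum n_iC_i$, define
$$\langle z,\xi\rangle=\sum n_i\tr_{\tilde C_i}(\xi|_{\tilde C_i})\in\ZZ/p,$$
where $\tilde C_i$ is the normalization. We have
\begin{equation}\label{proj}
\langle f_*z,\xi\rangle=\langle z,f^*\xi\rangle,\qquad
\langle z,\rho_*\xi\rangle=\langle\rho^*z,\xi\rangle .
\end{equation}
Here $f$ is any morphism, for instance the projection $W_{\F'}\to W$, and $\rho$ is
finite and flat. For the second formula, pull $\rho$ back to $\tilde C_i$. Its norm is
then the product of the norms from the normalized components, each raised to its
multiplicity.

If $\xi$ comes from a class $c\in H^1(\F,H^2(\bar W,\mu_p))$ in the Hochschild--Serre
sequence, the definition gives
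\begin{equation}\label{cocycle}
\langle z,\xi\rangle=z\cdot c(\Fr),
\end{equation}
where the dot denotes the degree on $\bar z$ of a class in $H^2(\bar W,\mu_p)$.

Finally, if $W$ is a threefold, cup product is a perfect pairing of finite groups
\begin{equation}\label{dual}
H^4(W,\ZZ/p(2))\times H^3(W,\mu_p)\longrightarrow\ZZ/p
\end{equation}
by Milne's duality theorem \cite[\S1]{milne}. By the projection formula it sends
$(\cl(z),\xi)$ to $\pm\langle z,\xi\rangle$.

\subsection{Ordinary abelian threefolds}\label{frames}

Let $A$ be an ordinary abelian threefold over $\F$. By \cite[\S7]{bk} and
\cite[IV.4]{ir}, $H^j(\bar A,\ZZ_p(i))$ is the free $\ZZ_p$-module
$H^j_{\mathrm{cris}}(\bar A)^{\varphi=p^i}$, and its reduction modulo $p^n$ is
$H^j(\bar A,\ZZ/p^n(i))$. Hence
$$H^j(\bar A,\ZZ_p(i))=\textstyle\bigwedge^{j-i}H^1(\bar A,\ZZ_p)\otimes
\bigwedge^iH^1(\bar A,\ZZ_p(1)).$$
The two groups $H^1$ have rank $3$. Frobenius acts semisimply on them after inverting
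$p$, with eigenvalues $\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1}$ and
$\alpha_1,\alpha_2,\alpha_3$ respectively. By weights, $1$ is not an eigenvalue on
$H^j(\bar A,\ZZ_p(i))$ unless $j=2i$.

We denote the eigenspaces of $[-1]^*$ by superscripts $\pm$. The Hochschild--Serre
sequence gives
$$H^4(A,\ZZ_p(2))^+=H^4(\bar A,\ZZ_p(2))^G,\qquad
H^4(A,\ZZ_p(2))^-=H^3(\bar A,\ZZ_p(2))_G,$$
$$H^3(A,\mu_p)^-=H^3(\bar A,\mu_p)^G.$$
The first group is free and the second is finite.

\begin{lem}\label{even}
The cycle map induces an isomorphism
$$(CH^2(A)/\mathrm{torsion})\otimes\ZZ_p\simeq H^4(A,\ZZ_p(2))^+.$$
There is an exact sequence
$$0\to CH^2(A)\{p\}\to H^3(A,\QZ(2))\to H^3_{\nr}(A,\QZ(2))\to0,$$
whose middle term is isomorphic to $H^4(A,\ZZ_p(2))^-$.
\end{lem}

\begin{proof}
The Fourier transform is an isomorphism from $H^2_{\mathrm{cris}}(\bar A^\vee)$ to
$H^4_{\mathrm{cris}}(\bar A)$. It therefore identifies $H^2(\bar A^\vee,\ZZ_p(1))^G$
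with $H^4(A,\ZZ_p(2))^+$. The former is spanned by classes of line bundles $L$ on
$A^\vee$: they span a subgroup of finite index by Tate's theorem \cite{tate}, and this
subgroup is saturated by the Kummer sequence. By Riemann--Roch, the transform of $c_1(L)$
is the class $\mathrm{ch}_2=\frac12c_1^2-c_2$ of the Fourier--Mukai transform of $L$. As
$p$ is odd, this proves surjectivity.

By Soul\'e's theorem \cite{soule}, rational and numerical equivalence agree on
$CH^2(A)\otimes\Q$, and the dimension of this space is the one predicted by the Tate
conjecture. So both sides are free of the same finite rank, and the map is bijective.

It follows that $CH^2(A)\otimes\QZ=H^4(A,\ZZ_p(2))\otimes\QZ$, so the last map in
\eqref{bo} is injective. The group $H^3(A,\ZZ_p(2))$ is finite, so the Bockstein map
identifies $H^3(A,\QZ(2))$ with the torsion subgroup $H^4(A,\ZZ_p(2))^-$. In particular
$NH^3(A)$ is finite, and the divisible group on the left of \eqref{bl} vanishes. Now
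\eqref{bo} gives the exact sequence.
\end{proof}

In view of \eqref{dual}, what remains is to detect the classes in $H^3(A,\mu_p)^-$ by
curves. We need coordinates for them.

Let $\theta$ be a principal polarization of $\bar A$. A \emph{frame} is a basis
$a_1,a_2,a_3$ of $H^1(\bar A,\ZZ/p)=\Hom(\bar A[p],\ZZ/p)$. It determines a dual basis
$b_1,b_2,b_3$ of $H^1(\bar A,\mu_p)=\Hom(\bar A[p],\mu_p)$ by the rule
$c_1(\theta)=\sum a_ib_i$. Every element of $H^3(\bar A,\mu_p)$ is then uniquely of the
form
$$\xi_\lambda=\sum_{i<j}\sum_k\lambda_{ijk}\,a_ia_jb_k,\qquad
\lambda_{ijk}=-\lambda_{jik}\in\F_p .$$
Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1)$. We call $\lambda$ \emph{admissible}
if $\sum_j\epsilon_j\lambda_{ijj}\neq0$ for some $i$.

\begin{lem}\label{adm}
Every non-zero class in $H^3(\bar A,\mu_p)$ has admissible coordinates in some frame.
\end{lem}

\begin{proof}
Suppose that $\xi_\lambda$ is admissible in no frame. Then
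$\sum_{j,k}m_{jk}\lambda_{ijk}=0$ for all $i$ and all $GL_3(\F_p)$-conjugates $m$ of
$\mathrm{diag}(1,-1,-1)$. For $j\neq k$, take a diagonal conjugate whose $j$-th and
$k$-th entries differ. Conjugating it by the elementary matrix $1+E_{jk}$ changes it by
$\pm2E_{jk}$. So $\lambda_{ijk}=0$ whenever $j\neq k$. By antisymmetry the same holds
whenever $i\neq k$, and also when $i=j$. Hence $\lambda=0$.
\end{proof}

\subsection{Ordinary K3 surfaces}

Let $f:\XX\to T$ be a smooth projective family of ordinary K3 surfaces over a smooth
connected variety over a finite field. The superscript $\flat$ denotes base change to the
perfection $T^\flat$ of $T$. The schemes $T$ and $T^\flat$ have the same \'etale site and
the same closed points.

\begin{lem}\label{k3}
We have $Rf^\flat_*\mu_{p^n}=\LL_n[-2]$ on this site, where the $\LL_n$ are locally
constant and their formation commutes with base change to perfect schemes. They form a
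lisse $\ZZ_p$-sheaf $\LL$ of rank $20$ with stalks $H^2(\XX_{\bar t},\ZZ_p(1))$. In
particular
$$H^3(\XX^\flat,\mu_p)=H^1(T,\LL/p).$$
\end{lem}

\begin{proof}
Let $B^i\subset Z^i\subset\Omega^i$ be the sheaves of exact, closed and all relative
forms, and let $C$ be the Cartier operator. Over a perfect base, $\mu_p$ is computed by
the complex $1-C:Z^1\to\Omega^1$ placed in degrees $1$ and $2$ \cite[\S2]{am}. The
sheaves $B^i$ are flat over the base and have no cohomology on ordinary fibres, so
$Rf^\flat_*B^i=0$. Both the inclusion and $C$ therefore induce isomorphisms
$Rf^\flat_*Z^1\to Rf^\flat_*\Omega^1$.

The target is a vector bundle of rank $20$ placed in degree $1$, and it acquires a
bijective $p^{-1}$-linear operator $C$. By Lang's theorem, $1-C$ is surjective in the
\'etale topology and its kernel is a local system of rank $20$ which spans the bundle.
All this commutes with base change. The case of general $n$ follows by d\'evissage, since
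$H^2(X,\mu_{p^n})=H^2(X,\ZZ_p(1))/p^n$ for an ordinary K3 surface $X$ over an
algebraically closed field.
\end{proof}

Cup product on the geometric generic fibre gives a symmetric form $(\ ,\ )$ on $\LL$,
invariant under $\pi_1(T)$. Modulo $p$ it is the cup product on $R^1f^\flat_*\Omega^1$.
So it is perfect, and on every fibre $(c_1(z),n)=z\cdot n$ for a divisor $z$ and
$n\in\LL/p$.

We use two facts about a closed point $t$. First, the eigenvalues of $\Fr_t$ on $\LL$ are
those eigenvalues on $H^2(\XX_{\bar t},\Q_\ell(1))$, $\ell\ne p$, which are $p$-adic
units \cite{km}. The remaining two are inverse to each other. Second,
\begin{equation}\label{tatek3}
\Pic(\XX_t)\otimes\ZZ_p=\LL^{\Fr_t}.
\end{equation}
Indeed the ranks agree by Nygaard's proof of the Tate conjecture for ordinary K3 surfaces
\cite{nyg}, and the left side is saturated by the Kummer sequence.

\section{Abelian Threefolds and Double Planes}

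\subsection{Double planes branched along six lines}

Let $M\subset({\mathbb A}^3)^6$ be the variety over $\F_p$ of sextuples of linear forms
$l_1,\dots,l_6$ on $\PP^2$, any three of which are independent. The double plane
$$w^2=l_1l_2\cdots l_6$$
has $15$ nodes, and blowing them up gives a K3 surface. The part of its $H^2$ fixed by
the involution $w\mapsto-w$ has rank $16$, and is spanned rationally by the class of a
line and the exceptional curves.

Fix $\ell\neq p$. Let $V$ be the anti-invariant part of $R^2f_*\Q_\ell(1)$, which has
rank $6$. On the ordinary locus $M^\circ$, let $N$ be the anti-invariant part of $\LL$.
It is an orthogonal direct summand of rank $4$, and we put $N_\Q=N\otimes\Q_p$. The
eigenvalues of a Frobenius element on $N$ are its four unit eigenvalues on $V$. By
Chebotarev's theorem,
\begin{equation}\label{det}
\det N=\det V
\end{equation}
as characters with values in $\{\pm1\}$.

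\begin{prop}\label{open}
The geometric monodromy group of $N$ on $M^\circ$ is open in $O(N_\Q)$.
\end{prop}

\begin{proof}
Let $\mathfrak g_\ell\subset\so_6$ and $\mathfrak g_p\subset\so_4$ be the Lie algebras of
the geometric monodromy groups of $V$ and $N$. We will use that $\so_{n-1}$ is a maximal
subalgebra of $\so_n$ for $n=4,6$, because the quotient is an irreducible module.

We first restrict to Kummer surfaces. Regard $\PP^2$ as the space of polynomials of
degree at most $2$, and let $l_i$ be evaluation at $r_i$, with $r_1,\dots,r_6$ distinct.
Let $C$ be the curve $y^2=\prod(x-r_i)$. The double plane is the quotient of $C\times C$
by the interchange of the factors and the diagonal hyperelliptic involution, with
$w=y_1y_2$. Thus $V=\bigwedge^2H^1(\bar C,\Q_\ell)(1)$, and the K3 surface is ordinary
when $C$ is. Comparison of Frobenius eigenvalues shows that on this family $N_\Q$ and
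$\mathrm{End}\,H^1(\bar C,\Q_p)$ have the same semisimplification.

The Jacobians of these curves dominate the moduli space of principally polarized abelian
surfaces. Hence the geometric monodromy of $H^1(\bar C,\Q_\ell)$ is open in $Sp_4$, and
that of $H^1(\bar C,\Q_p)$ is open in $GL_2$ \cite[V.7]{fc}. So
$\mathfrak g_\ell\supset\so_5$, and $\mathfrak g_p$ has a subalgebra acting on $N_\Q$
with absolutely irreducible composition factors of dimensions $1$ and $3$. This
subalgebra preserves a line $L$. The line is not isotropic, for otherwise
$L\subset L^\perp$ would be an invariant flag of type $(1,2,1)$. An absolutely
irreducible subalgebra of $\so_3$ is all of $\so_3$, so
$\mathfrak g_p\supset\so(L^\perp)$.

Next we apply the second moment criterion for irreducibility, as in \cite{katz}. Let
$\chi$ be the quadratic character of $\F_q$. Counting points shows that the trace of
Frobenius on $V$ at $m\in M(\F_q)$ is $S(m)/q$, where
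$$S(m)=\sum_{x\in\PP^2(\F_q)}\chi(l_1(x)\cdots l_6(x)).$$
The sum of $\chi(l(x)l(x'))$ over all linear forms $l$ is $0$ if $x\neq x'$, and is
$q^3-q^2$ if $x=x'$. Summing over all sextuples of linear forms therefore gives
$$\sum_mS(m)^2=(q^2+q+1)(q^3-q^2)^6 .$$
So the mean of the squared trace over $M(\F_q)$ is at most $1+o(1)$. If
$\mathfrak g_\ell$ were $\so_5$, then $V$ would be the orthogonal sum of two local
systems. The trace formula and Deligne's bounds \cite{weil2} would make the upper limit
of this mean at least $2$. Hence $\mathfrak g_\ell=\so_6$.

Suppose finally that $\mathfrak g_p=\so(L^\perp)$. The arithmetic monodromy group
normalizes $\mathfrak g_p$, so it acts on $L$ by $\pm1$. Then every Frobenius element of
$M^\circ$ has an eigenvalue $\pm1$ on $V$, and by Chebotarev's theorem so does every
element of the monodromy group of $V$. This is impossible for an open subgroup of $O_6$.
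Hence $\mathfrak g_p=\so_4$.
\end{proof}

\subsection{K3 surfaces attached to Prym varieties}\label{prym}

Let $\pi:D\to E$ be a double cover of a curve of genus $1$, branched along a reduced
divisor $B$ consisting of six rational points. It is given by an equation $v^2=g$, where
$g$ is a section of $\delta^2$ with divisor $B$ and $\deg\delta=3$. Let $\iota$ be the
covering involution.

The curve $D$ has genus $4$. Its Prym variety is a threefold with an induced polarization
of type $(1,1,2)$ \cite{mum}. This is the pull-back of a principal polarization $\theta$
under an isogeny of degree $2$ onto an abelian threefold $P$. Composing
$d\mapsto d-\iota d$ with the isogeny gives a map
$$u:D\longrightarrow P,\qquad u\circ\iota=-u .$$
As $p$ is odd, $u^*$ identifies $H^1(\bar P)$ with the anti-invariant part of
$H^1(\bar D)$, for coefficients $\ZZ/p$ or $\mu_p$. Since $(1-\iota)^2=4$ on the Prym
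variety, the composite $P\simeq P^\vee\to J(D)\to P$ is multiplication by $4$. So
$u_*[D]$ is four times the minimal class, and in any frame
\begin{equation}\label{minimal}
D\cdot u^*(a_jb_k)=\kappa\,\delta_{jk}
\end{equation}
with $\delta_{jk}$ the Kronecker symbol and $\kappa=\pm4$ independent of $j$ and $k$.

Let $Y\to\Sym^3E$ be the double cover on which $w^2=g(e)g(e')g(e'')$ over the divisor
$e+e'+e''$. It is the quotient of $D^3$ by the group $H$ generated by the permutations
and by the maps which apply $\iota$ to two coordinates, with $w=v(d)v(d')v(d'')$. In
particular there is a finite map $\Sym^3D\to Y$ of degree $4$.

The fibre of $\Sym^3E\to\Pic^3E$ over $t$ is the plane $|t|$. The fibre $Y_t$ is its
double cover branched along the six lines formed by the divisors which contain a given
point of $B$. We say that $t$ is \emph{regular} if it is not the class of a sum of three
points of $B$, repetitions allowed. No three of the lines are then concurrent. Let $X_t$
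be the resulting K3 surface.

Let $\Sigma_t$ be the fibre of $\Sym^3D$ over a regular $t$, blown up at the points above
the nodes of $Y_t$. A node corresponds to a divisor made of two distinct points of $B$
and a point outside $B$. \'Etale locally at a point above it, $\Sym^3D\to Y$ is the
product of the base with ${\mathbb A}^2\to{\mathbb A}^2/\pm1$. So the map on the blow-ups
is again finite. It is flat because the total spaces are smooth. We obtain a
correspondence
\begin{equation}\label{corr}
X_t\xleftarrow{\ \rho\ }\Sigma_t\xrightarrow{\ \nu\ }P,\qquad
\nu(d+d'+d'')=u(d)+u(d')+u(d''),
\end{equation}
with $\rho$ finite and flat. The construction works in the same way in families.

\begin{lem}\label{ord}
If $P$ is ordinary, then $X_t$ is ordinary for all but finitely many $t$.
\end{lem}

\begin{proof}
Let everything be defined over $\F_q$. The Hasse invariant of the family $Y_t$ is a
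section of a line bundle on $\Pic^3E$. Suppose that it is zero. Fulton's trace formula
\cite{ful} then gives $\#Y_t(\F_q)\equiv1\pmod p$ for every rational point $t$. Hence
$$\#Y(\F_q)-\#\Sym^3E(\F_q)\equiv0\pmod p.$$
The left side is the sum of the quadratic character of $D/E$ over the effective divisors
of degree $3$ on $E$. This is the coefficient of degree $3$ in the $L$-function of that
character, that is, the middle coefficient of the Weil polynomial of $P$. For ordinary
$P$ that coefficient is prime to $p$, a contradiction.
\end{proof}

\subsection{A split Prym variety and its deformations}\label{split}

Let $E$ be an elliptic curve $y^2=h(x)$, and take
$$B=\{\pm e_1,\pm e_2,\pm e_3\},\qquad g(x)=\prod_{i=1}^3(x-x(e_i)).$$
The curve $D$ is given by $y^2=h(x)$ and $v^2=g(x)$. It has two further involutions,
$\sigma_+(y,v)=(-y,v)$ and $\sigma_-=\iota\sigma_+$. The quotients are the elliptic curve
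$v^2=g$ and the genus $2$ curve $(yv)^2=gh$. The variety $P$ is isogenous to the product
of their Jacobians by an isogeny of $2$-power degree.

We identify $\Pic^3E$ with $E$ by summation. We choose the data over $\Fb_p$ so that
\begin{itemize}
\item the two quotient curves are ordinary, and
\item the point $t_0=e_1+e_2+e_3$ has no other expression as a sum of three points of
$B$, up to order.
\end{itemize}
These are non-empty open conditions on an irreducible parameter space. Each point of $B$
is a sum of three points of $B$, such as $e_1+e_2-e_2$. So the points of $B$ are not
regular, and $t_0\notin B$.

The involution $\sigma_+$ acts on $H^1(\bar P,\ZZ/p)\subset H^1(\bar D,\ZZ/p)$ with
eigenvalues $1,-1,-1$. We give $P$ a frame with $\sigma_+^*u^*a_j=\epsilon_ju^*a_j$.

Now we deform the cover. The stack of double covers as in Section \ref{prym}, with
labelled branch points, is \'etale over ${\mathcal M}_{1,6}$. Let $(S,s_0)$ be a
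connected \'etale neighbourhood of our cover in this stack. Let $T\to S$ be the open
subset of the relative $\Pic^3$ where $t$ is regular and $X_t$ is ordinary. Its fibre
$T_{s_0}$ is non-empty by Lemma \ref{ord}. After shrinking $S$ in the \'etale topology,
we may assume that
\begin{itemize}
\item $P$ and its frame extend to an ordinary principally polarized abelian scheme
${\mathcal P}\to S$ with a frame, and
\item $T\to S$ has a section.
\end{itemize}
We regard all these objects as defined over a sufficiently large finite field. The
varieties $S$ and $T$ and the fibres $T_s$ are smooth and geometrically connected. Over
$T$ we have the family $\XX$ of K3 surfaces, the sheaf $N$ and the correspondence
\eqref{corr}.

\begin{lem}\label{dom}
The map from $S$ to the moduli space $\A_3$ of principally polarized abelian threefolds
is dominant. The image of $\pi_1(T)$ in $O(N_\Q)$ is open.
\end{lem}

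\begin{proof}
The codifferential of the Prym map is the multiplication map
$$\Sym^2H^0(E,\omega_E\otimes\delta)\longrightarrow H^0(E,\omega_E^2(B)).$$
It is injective because a plane cubic lies on no conic. This proves the first claim.

On a dense open subset $T_1$ of $T$, choose coordinates in which $Y_t$ is
$w^2=l_1\cdots l_6$. Changing the coordinates and multiplying the $l_i$ by squares
defines a map $T_1\times GL_3\times\Gm^6\to M^\circ$, under which the family on $M^\circ$
pulls back to the pull-back of $\XX$. The six lines in $|t|$ are dual to the six points
of $B$ on the cubic $E\subset|t|^\vee$. Six general points lie on a smooth cubic, and $T$
dominates the irreducible stack of triples $(E,B,t)$ with $B$ labelled. So the map is
dominant, and the image of the fundamental group has finite index. Now apply Proposition
\ref{open}.
\end{proof}

Over the perfection of $S$, the connected--\'etale sequence of ${\mathcal P}[p]$ splits
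canonically. So the $a_i$ and $b_k$ are homomorphisms from ${\mathcal P}[p]$ to $\ZZ/p$
and $\mu_p$ there. Pushing out the torsor $[p]:{\mathcal P}\to{\mathcal P}$, we obtain
classes $a_i$ and $b_k$ in degree $1$ on the total space. They are additive for the group
law. The formula of Section \ref{frames} now defines a class $\xi_\lambda$ on the total
space, and $[-1]^*\xi_\lambda=-\xi_\lambda$.

Fix an admissible $\lambda$. By Lemma \ref{k3} we have a class
$$\rho_*\nu^*\xi_\lambda\in H^3(\XX^\flat,\mu_p)=H^1(T,\LL/p).$$
Let $c:\pi_1(T)\to N/p$ be a continuous cocycle representing its component in $N/p$. If
$t$ is a closed point and $z\in\Pic(X_t)\otimes\ZZ_p$ lies in $N$, then \eqref{proj} and
\eqref{cocycle} give
\begin{equation}\label{key}
\langle\nu_*\rho^*z,\xi_\lambda\rangle=(z,c(\Fr_t)).
\end{equation}
Note that for $\gamma\in\pi_1(T)$ and $z\in N^\gamma$, the number $(z,c(\gamma))\in\F_p$
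does not depend on the choice of the cocycle.

\begin{prop}\label{special}
There are an element $\gamma_0$ in the image of $\pi_1(\bar T_{s_0})$ and a vector
$z\in N$ such that
$$\gamma_0z=z,\qquad (z,z)\in\ZZ_p^*,\qquad\det(\gamma_0|N)=-1,\qquad
(z,c(\gamma_0))\neq0 .$$
\end{prop}

\begin{proof}
Let $D^\circ=\pi^{-1}(T_{s_0})$, a geometrically connected \'etale double cover of
$T_{s_0}\subset E$. For $d\in D^\circ$ and $t=\pi(d)$, the divisors $t+e+(-e)$ form a
line in $|t|$. It meets the branch sextic only at the three nodes given by
$e=e_1,e_2,e_3$. In the plane blown up at the $15$ nodes, it becomes a $(-2)$-curve
disjoint from the branch curve. Its inverse image in $X_t$ therefore consists of two
disjoint $(-2)$-curves $Z_d$ and $Z_{\iota d}$, where $Z_d$ is given by
$w=v(d)g(x(e))$. The divisors $Z_d-Z_{\iota d}$ define a section $z$ of $N$ over
$D^\circ$, with $(z,z)\equiv-4\pmod p$.

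On $\pi_1(\bar D^\circ)$ we now have two homomorphisms: $\psi=(z,c(\cdot))$ with values
in $\F_p$, and $\det N$ with values in $\{\pm1\}$. Since $p$ is odd, it is enough to show
that both are non-trivial.

\medskip
\noindent\emph{The homomorphism $\psi$.} The inverse image of our line in $\Sym^3D$
consists of the four curves
$$R^\pm_{d_1}=\{d_1+d'+\sigma_\pm d' : d'\in D\},\qquad d_1\in\{d,\iota d\}.$$
Each has degree $2$ over the line, hence multiplicity one. On $R^\pm_{d_1}$ we have
$w=\pm v(d_1)g(x)$. So $\rho^*Z_d=R_d^++R_{\iota d}^-$.

Let $\Gamma_\pm$ be the push-forward of $D/\sigma_\pm$ to $P$ under $u+u\circ\sigma_\pm$.
Put $\Gamma=\Gamma_+-\Gamma_-$, and let $\tau_m$ denote translation by $m$. Then
$$\nu_*\rho^*(Z_d-Z_{\iota d})=(\tau_{u(d)})_*\Gamma-(\tau_{-u(d)})_*\Gamma .$$
The map $u+u\circ\sigma_\pm$ pushes $D$ forward to $2\Gamma_\pm$, and it acts on $H^1$ as
$(1\pm\sigma_+^*)u^*$. Since $\sigma_+^*$ preserves the cup product on $D$, formula
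\eqref{minimal} gives
$$\Gamma_\pm\cdot a_jb_k=(1\pm\epsilon_j)\kappa\,\delta_{jk},\qquad
\Gamma\cdot a_jb_k=2\kappa\,\epsilon_j\delta_{jk}.$$

Let $m$ be a point of $P$ over a finite field $\F'$. By additivity
$\tau_m^*a_i=a_i+a_i(m)$, with $a_i(m)\in H^1(\F',\ZZ/p)$. Also $\tau_m^*b_k=b_k$,
because $H^1(\F',\mu_p)=0$. As $H^2(\F',\ZZ/p)=0$, we get
$$\tau_m^*\xi_\lambda=\xi_\lambda+\sum_{i,j,k}\lambda_{ijk}\,a_i(m)\,a_jb_k .$$
Combining this with \eqref{key}, \eqref{proj} and \eqref{cocycle}, we find for every
closed point $d$ of $D^\circ$ that
$$\psi(\Fr_d)=\pm4\kappa\sum_i\Big(\sum_j\epsilon_j\lambda_{ijj}\Big)\,
(u^*a_i)(\Fr_d),$$
with a sign independent of $d$. By Chebotarev's theorem this is an identity of characters
of $\pi_1(D^\circ)$. The $u^*a_i$ are linearly independent on $\pi_1(\bar D^\circ)$, and
$\lambda$ is admissible. So $\psi$ is non-trivial on $\pi_1(\bar D^\circ)$.

\medskip
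\noindent\emph{The determinant.} The cover $D\to E$ is unramified at $t_0$. By
\eqref{det}, it suffices to show that $\det V$ is ramified there.

The critical points of the map $D^3\to E$ are the triples of ramification points of
$\pi$. They are non-degenerate, since the map is locally a function of
$v_1^2,v_2^2,v_3^2$ with all three linear terms non-zero. By the choice of $t_0$, exactly
six of them lie over $t_0$, and $H$ permutes these transitively. The stabilizer of one of
them acts by even sign changes on $v_1,v_2,v_3$. The orthogonal group acts on a vanishing
cycle through the determinant, so the stabilizer fixes the vanishing cycle.

The six vanishing cycles are mutually orthogonal, and by the above their span has exactly
one $H$-invariant line. By the Picard--Lefschetz formula \cite[XV]{sga7}, a generator of
the local monodromy acts as $-1$ on the span and trivially on its orthogonal complement.
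It therefore acts as a reflection on the $H$-invariants, which form the space
$H^2(Y_{\bar t},\Q_\ell(1))=\Q_\ell\oplus V$. So its determinant on $V$ is $-1$.
\end{proof}

\subsection{New curves}

The curves $Z_d$ do not deform away from the split locus. What we can carry over to the
general fibre is a property of monodromy elements.

\begin{defn}
An element $\gamma\in\pi_1(T)$ is \emph{good} if $\det(\gamma|N)=-1$, the eigenvalue $1$
of $\gamma$ on $N_\Q$ is simple, and $(z,c(\gamma))\neq0$ for a generator $z$ of
$N^\gamma$.
\end{defn}

The set of good elements is stable under conjugation. It is also open. Indeed, an
orthogonal transformation of determinant $-1$ in even dimension always has the eigenvalue
$1$. Near a good element this eigenvalue stays simple, and its eigenline varies
continuously. So the reduction of the eigenline modulo $p$ is locally constant, as is
$c$.

\begin{prop}\label{general}
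For each admissible $\lambda$ there is a dense open subset $U\subset S$ with the
following property. If $s$ is a closed point of $U$, then there is a $1$-cycle $\zeta$ on
${\mathcal P}_s$ with $\langle\zeta,\xi_\lambda\rangle\neq0$. The same holds over every
finite extension of the residue field of $s$.
\end{prop}

\begin{proof}
Let $\Delta$ be the kernel of $\pi_1(T)\to\pi_1(S)$. It contains the element $\gamma_0$
of Proposition \ref{special}.

We claim that the image of $\Delta$ in $O(N_\Q)$ is open. By Lemma \ref{dom}, its Lie
algebra is an ideal of $\so_4$. This ideal is stable under $\gamma_0$, which has
determinant $-1$ and so interchanges the two simple factors over $\bar\Q_p$. The ideal is
therefore $0$ or $\so_4$. If it were $0$, the image of $\Delta$ would be finite and
normalized by an open subgroup. Then $\gamma_0$ would commute with an open subgroup, so
it would act as $\pm1$. This contradicts $\det\gamma_0=-1$ and proves the claim.

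Next we find a good element in $\Delta$. Let $z$ be as in Proposition \ref{special}. Let
$\Delta_1$ be the open subgroup of those $\eta\in\Delta$ which act trivially on $N/p$ and
satisfy $c(\eta)=0$. Its image contains an open subgroup $K$ of $SO(z^\perp)$. The coset
$\gamma_0K$ is Zariski dense in the component of determinant $-1$ of $O(z^\perp)=O_3$.
That component contains $-1$, so some element of $\gamma_0K$ has no eigenvalue $1$ on
$z^\perp$. Lift this element to $\gamma=\gamma_0\eta$ with $\eta\in\Delta_1$. Then
$N^\gamma=\ZZ_pz$ and $c(\gamma)=c(\gamma_0)$, so $\gamma$ is good.

Choose a finite quotient $Q$ of $\pi_1(T)$ such that every element with the same image as
$\gamma$ is good. Let $T'\to T$ be the corresponding Galois cover, and let $S'$ be a
component of its pull-back along the section of $T\to S$. Let $T''$ be the component of
$T'\times_SS'$ which contains the tautological section over $S'$. It is a Galois cover of
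$T\times_SS'$. Its group contains the image of $\Delta$, since
$\Delta\subset\pi_1(T\times_SS')$.

The generic fibre of $T''\to S'$ is connected and has a rational point, so it is
geometrically connected. The same then holds for the fibres over a dense open subset of
$S'$. Let $U$ be the image of that subset in $S$. For $s\in U$, the image of
$\pi_1(\bar T_s)$ in $Q$ contains the image of $\Delta$. So $\pi_1(\bar T_s)$ has an
element whose image in $\pi_1(T)$ is good.

Now regard $T_s$ as a curve over any finite extension of the residue field of $s$. By
Chebotarev's theorem it has a closed point $t$ with $\Fr_t$ good. By \eqref{tatek3}, a
generator of $N^{\Fr_t}$ belongs to $\Pic(X_t)\otimes\ZZ_p$. Formula \eqref{key} gives a
$1$-cycle over the residue field of $t$ which pairs non-trivially with $\xi_\lambda$. By
\eqref{proj}, so does its push-forward to the ground field.
\end{proof}

\subsection{Bijectivity of the cycle map}

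We use two theorems on the ordinary locus of $\A_3$ over $\Fb_p$.
\begin{itemize}
\item For an ordinary point $(A,\theta)$, the pairs $(A',\theta')$ which admit an isogeny
$\phi:A'\to A$ with $\phi^*\theta=m\theta'$ for some $m$ prime to $p$ are Zariski dense.
This is due to Chai \cite{chai}.
\item The monodromy group of the \'etale part of the $p$-adic Tate module is
$GL_3(\ZZ_p)$ \cite[V.7]{fc}. So the moduli space $I$ of ordinary principally polarized
abelian threefolds with a frame is irreducible.
\end{itemize}

\begin{prop}\label{detect}
Let $A$ be an ordinary abelian threefold over $\F$ such that $\bar A$ has a polarization
of degree prime to $p$. For each non-zero $\xi\in H^3(A,\mu_p)^-$ there is a $1$-cycle
$\zeta$ on $A$ with $\langle\zeta,\xi\rangle\neq0$.
\end{prop}

\begin{proof}
The class $\xi$ remains non-zero over $\Fb$. By \eqref{proj} we may enlarge $\F$, and we
may pull back along an isogeny of degree prime to $p$. So we may assume that $A$ has a
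principal polarization $\theta$. By Lemma \ref{adm} we may also assume that
$\xi=\xi_\lambda$ in some frame, with $\lambda$ admissible. Let $U$ be the open set of
Proposition \ref{general}.

Give each $A'$ in Chai's theorem the frame $\phi^*a_i$. The resulting points of $I$ are
dense, because $I$ is irreducible and finite over the ordinary locus. By Lemma \ref{dom},
the image of $U$ contains a dense open subset of $I$. Hence there are a point
$s\in U(\Fb)$ and an isogeny $\phi:{\mathcal P}_s\to\bar A$ which respects the frames and
multiplies the polarization by an integer $m$ prime to $p$.

It follows that $\phi^*b_k=mb_k$, and so $\phi^*\xi=m\xi_\lambda$ over $\Fb$. Enlarge
$\F$ so that $s$ and $\phi$ are defined over it. The equality then holds over $\F$,
because both sides lie in $H^3({\mathcal P}_s,\mu_p)^-$. The image under $\phi$ of the
cycle given by Proposition \ref{general} has the required property.
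\end{proof}

\begin{thm}\label{main}
Let $A$ be an ordinary abelian threefold over a finite field $\F$ of odd characteristic
$p$.
\begin{enumerate}
\item If $\bar A$ has a polarization of degree prime to $p$, then
$$\cl:CH^2(A)\otimes\ZZ_p\longrightarrow H^4(A,\ZZ_p(2))$$
is bijective, $H^3_{\nr}(A,\QZ(2))=0$, and
$$\#\,CH^2(A)\{p\}=\Big|\prod_i\prod_{j<k}
\Big(1-\frac{\alpha_j\alpha_k}{\alpha_i}\Big)\Big|_p^{-1}.$$
\item With no assumption on polarizations, $H^3_{\nr}(\bar A,\QZ(2))=0$, and there is an
isomorphism of Galois modules
$$CH^2(\bar A)\{p\}\simeq H^3(\bar A,\ZZ_p(2))\otimes\QZ .$$
In particular $CH^2(\bar A)\{p\}\simeq(\QZ)^9$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The pairing \eqref{dual} is invariant under $[-1]^*$. So Proposition \ref{detect}
shows that $(CH^2(A)\otimes\ZZ_p)^-$ maps onto $H^4(A,\ZZ/p(2))^-$. This group contains
$H^4(A,\ZZ_p(2))^-/p$, and Nakayama's lemma gives surjectivity onto $H^4(A,\ZZ_p(2))^-$.

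By the first part of Lemma \ref{even}, $(CH^2(A)\otimes\ZZ_p)^-$ is a torsion group.
Hence $CH^2(A)\{p\}$ maps onto the finite group $H^4(A,\ZZ_p(2))^-$. By the second part,
$CH^2(A)\{p\}$ also embeds in a group of the same order, with cokernel
$H^3_{\nr}(A,\QZ(2))$. Therefore this cokernel is zero and $\cl$ is bijective on torsion.
It is bijective modulo torsion by the same lemma. The displayed number is the order of
$H^3(\bar A,\ZZ_p(2))_G$.

(2) Passing to the limit over finite extensions in Lemma \ref{even} gives an exact
sequence
$$0\to CH^2(\bar A)\{p\}\to H^3(\bar A,\ZZ_p(2))\otimes\QZ\to
H^3_{\nr}(\bar A,\QZ(2))\to0 .$$
Choose an isogeny $\bar A\to\bar A'$ onto a principally polarized variety. Pull-back is
surjective on the middle terms, hence on the right-hand terms. The right-hand term for
$\bar A'$ is zero by (1).
\end{proof}

\section{Final Remarks}

The theorem has a consequence in every dimension.

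\begin{cor}
Let $W$ be a product of $d\geq3$ ordinary elliptic curves over a finite field of odd
characteristic $p$. Then
$$CH^{d-1}(W)\otimes\ZZ_p\longrightarrow H^{2d-2}(W,\ZZ_p(d-1))$$
is surjective.
\end{cor}

\begin{proof}
On each factor the origin defines integral Chow--K\"unneth projectors
$\pi_0,\pi_1,\pi_2$, and $\pi_2$ factors through the push-forward from the origin. By the
Hochschild--Serre sequence, $\pi_{n_1}\times\dots\times\pi_{n_d}$ kills the target unless
$\sum n_i$ is $2d-3$ or $2d-2$. In those cases at most three of the $n_i$ differ from
$2$. So the target is generated by push-forwards from products of three factors, and
Theorem \ref{main} applies to these.
\end{proof}

The next result confirms that the cycles of Section 3 cannot in general be replaced by
algebraically trivial ones.

\begin{cor}
Let $E_1,E_2,E_3$ be pairwise non-isogenous ordinary elliptic curves over $\Fb_p$, with
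$p$ odd. The $p$-primary part of the Griffiths group of $1$-cycles on
$\bar A=E_1\times E_2\times E_3$ is isomorphic to $(\QZ)^3$.
\end{cor}

\begin{proof}
Homologically trivial $1$-cycles on $\bar A$ are torsion \cite{soule}. So the group in
question is the quotient of $CH^2(\bar A)\{p\}$ by its algebraically trivial classes. By
Theorem \ref{main} and the K\"unneth decomposition, $CH^2(\bar A)\{p\}$ is a sum of nine
copies of $\QZ$. Six of them are pulled back from torsion zero-cycles on the surfaces
$E_j\times E_k$, so they are algebraically trivial. On the other three, Frobenius acts by
$\alpha_j\alpha_k/\alpha_i$ with $i,j,k$ distinct.

The imaginary quadratic fields $\Q(\alpha_i)$ are distinct, so their compositum has
degree $8$. If the curves are defined over $\F_q$, then $\alpha_j\alpha_k/\alpha_i$ is
conjugate to $\alpha_1\alpha_2\alpha_3/q$. Hence no positive power of it is an algebraic
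integer.

The algebraically trivial classes in $CH^2(\bar A)\{p\}$ are generated by images of
groups $J(\Fb_p)\{p\}$ under correspondences, with $J$ a Jacobian. Such a group is
divisible, and is killed by a monic integer polynomial in a power of Frobenius. Its
projection to the last three copies is therefore both finite and divisible, so it is
zero.
\end{proof}

The question of Colliot-Th\'el\`ene and Kahn for general threefolds is not settled here,
and we have made no claim about primes other than $p$. Three cases of its $p$-primary
part are left open for abelian threefolds. The first is $p=2$, where our double covers
and eigenspace decompositions break down. The second is that of non-ordinary varieties,
whose logarithmic cohomology can have a unipotent part. The third is part (1) of Theorem
\ref{main} when every polarization has degree divisible by $p$. An isogeny from a
principally polarized variety can then kill the class in $H^3(A,\mu_p)$ that one wants to
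detect.

\end{document}
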